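\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{hypo}[equation]{Hypothesis}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\Sz}{\operatorname{Sz}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

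\title[Products of characters]{Products of characters with boundedly many irreducible constituents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Product of characters, irreducible constituent, quasi-primitive character, symplectic module}
\subjclass{20C15, 20C33, 20B05}

\begin{abstract}
We study arbitrary finite groups $G$ with a character $\chi\in\Irr(G)$ such that $\chi\overline{\chi}$ has at most $n$ distinct non-principal irreducible constituents. If $\chi$ is quasi-primitive, we bound their multiplicities in terms of $n$ and describe $G$. For every $\chi$, we show that the number of distinct constituents of $(\chi\overline{\chi})^2$ bounds the constituents and the multiplicities in each power of $\chi$.
\end{abstract}

\maketitle

\section{Introduction}

Groups in this paper are finite, and our notation for characters is that of \cite{isaacs}. For a character $\xi$ we write $\nu(\xi)$ for the number of its distinct irreducible constituents, multiplicities being ignored. If $\chi\in\Irr(G)$, then
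$$\chi\overline{\chi}=1_G+m_1\alpha_1+\dots+m_\eta\alpha_\eta$$
with distinct non-principal $\alpha_i\in\Irr(G)$ and integers $m_i>0$. Here $\eta=\eta(\chi)=\nu(\chi\overline{\chi})-1$. We ask what this single number says about $G$ and about the $m_i$.

For solvable $G$, Adan-Bante bounded the derived length of $G/\operatorname{Ker}(\chi)$ linearly in $\eta(\chi)$ \cite{ab1}. In \cite{ab2} she described the solvable groups with $\eta(\chi)\leq 2$. Her results show that $m_1=1$ and $|G:{\bf Z}(\chi)|\leq 25920$ when $\eta(\chi)=1$, and that $m_1,m_2\leq4$ when $\eta(\chi)=2$. For arbitrary groups, Guralnick and Tiep \cite{gt} and Bannai, Navarro, Rizo and Tiep \cite{bnrt} determined when the norm $[\chi\overline\chi,\chi\overline\chi]$ is as small as possible. Larsen, Shalev and Tiep \cite{lst} studied the growth of products of characters, measured by the degrees of their constituents.

Our first theorem allows every value of $\eta(\chi)$ and every group. Recall that $\chi$ is \emph{quasi-primitive} if $\chi_N$ is homogeneous for all $N\trianglelefteq G$. This covers all primitive characters, all irreducible characters of quasisimple groups, and all characters with $\eta(\chi)=1$.

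\begin{thmA}
For every $n$ there is a number $c$ with the following property. Let $G$ be a finite group and let $\chi\in\Irr(G)$ be quasi-primitive with $\eta(\chi)\leq n$. Then
$$[\chi\overline{\chi},\chi\overline{\chi}]=1+m_1^2+\dots+m_\eta^2\leq c .$$
Moreover, a representation affording $\chi$ is a tensor product of at most $n$ projective representations $V_i$. The image $G_i$ of $G$ in $\PGL(V_i)$ has a minimal normal subgroup $N_i$ that is irreducible on $V_i$, and for each $i$ one of the following holds.

(i) $\dim V_i\leq c$.

(ii) $N_i\cong S^t$ with $S$ non-abelian simple and $t\leq n$. Either $S=\Alt_m$ and $\dim V_i\leq m^c$, or $S$ is classical of dimension $m$ over a field of order at most $c$ and $\dim V_i\leq c^m$.

(iii) $N_i$ is a symplectic space of order $(\dim V_i)^2$, and is the direct sum of at most $n$ subspaces permuted by $G_i/N_i$. The group induced on a summand has a normal subgroup of index at most $c$ which is a quasisimple classical group over a field of order at most $c$. The summand is a sum of at most $c$ natural modules.

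(iv) $N_i$ is a symplectic space of order $(\dim V_i)^2$, and is the orthogonal sum of at most $n$ subspaces permuted by $G_i/N_i$. The group induced on a summand is an extension of $\Sp_{2m}(q)$, $G_2(q)$ or $\Sz(q)$ by a cyclic group, and the summand is the natural module. Here $q>c$, and $q$ is even in the last two cases.
\end{thmA}

If $G$ is solvable, only (i) occurs. Jordan's theorem then bounds $|G:{\bf Z}(\chi)|$ in terms of $\eta(\chi)$, which extends the bound $25920$ above. We do not know whether $\eta(\chi)$ bounds the $m_i$ when $\chi$ is not quasi-primitive. Our second theorem shows that one further squaring gives much more, with no hypothesis on the character.

\begin{thmB}
For all $n$ and $k$ there is a number $f(n,k)$ such that the following hold in every finite group $G$.

(i) If $\chi\in\Irr(G)$ and $\nu(\chi^2\overline{\chi}^2)\leq n$, then $[\chi^k,\chi^k]\leq f(n,k)$.

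(ii) If $\xi$ is any character of $G$ and $\nu(\xi^2\overline{\xi}^2)\leq n$, then $\nu(\xi^k\overline{\xi}^k)\leq f(n,k)$.

(iii) If $G$ acts transitively with permutation character $\pi$ and $\nu(\pi^2)\leq n$, then $G$ has at most $f(n,k)$ orbits on $k$-tuples.
\end{thmB}

Part (ii) is an analogue for characters of Pl\"unnecke's inequality. For the regular action, (iii) is Landau's theorem that the class number bounds the order. Permutation groups with few orbits on $4$-tuples or $5$-tuples were described by Kantor, Liebeck and Macpherson \cite{klm} and by Cherlin and Hrushovski \cite{ch}. The number of orbits on $4$-tuples is $[\pi^2,\pi^2]$, so their hypotheses bound the multiplicities in advance, while ours do not. In Subsection 4.3 we show that $\chi^2\overline\chi^2$ cannot be replaced by $\chi^2\overline\chi$, nor $\pi^2$ by $\pi$.

As in \cite{ab2}, we begin with groups acting on vector spaces. The proofs use the classification of the finite simple groups and give no explicit values for $c$ or $f$.

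\section{Vector spaces}

We describe the irreducible linear groups with boundedly many orbits on vectors. The main result of the section is Theorem \ref{symplectic}, which treats the symplectic ones. Standard facts on groups of Lie type may be found in \cite{gls}.

\subsection{Preliminaries}

To bound one quantity in terms of another, it is enough to bound the first along every sequence of examples in which the second is bounded. So all our objects are sequences. We suppress the index, fix a non-principal ultrafilter, and call a statement true if it holds on a set of indices in the ultrafilter. Every numerical quantity is then either bounded or tends to infinity, and one of any finite list of exhaustive cases holds.

For a character $\xi$ of $G$, put $\|\xi\|_k^k=|G|^{-1}\sum_g|\xi(g)|^k$. Thus $\|\xi\|_{2k}^{2k}=[\xi^k,\xi^k]$. We call $\xi$, or a module affording it, \emph{tame} if $\|\xi\|_k$ is bounded for each fixed $k$. A subgroup $H\leq G$ is \emph{tame} if $1_H^G$ is tame. Subgroups of bounded index are tame.

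\begin{lemma}\label{tame}
Summands of tame characters are tame, and so are sums and products of boundedly many tame characters. If $H\leq G$ is tame, then restriction to $H$ and induction from $H$ preserve tameness. In particular, $\xi$ is tame if $\xi_H$ is.
\end{lemma}

\begin{proof}
The first sentence follows from the formula for $\|\xi\|_{2k}$ and H\"older's inequality. Let $\pi=1_H^G$. The mean of $|\xi|^k$ on $H$ is the mean of $\pi|\xi|^k$ on $G$, which deals with restriction. For a character $\theta$ of $H$ we have $|\theta^G|^k\leq\pi^{k-1}(|\theta|^k)^G$ pointwise. The mean of the right side is the mean of $\pi^{k-1}|\theta|^k$ on $H$, which is bounded if $\theta$ is tame. Finally, $\xi$ is a summand of $(\xi_H)^G$.
\end{proof}

A non-abelian simple group is \emph{large} if it is of Lie type over a field of unbounded order. Otherwise it is \emph{small}: it has bounded order, is alternating, or is classical over a bounded field. Small groups have bounded outer automorphism groups. By Witt's lemma, a classical group over a bounded field has, for each fixed $j$, boundedly many orbits on $j$-tuples of vectors and linear forms of its natural module.

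We use two classes of groups, each defined by a subnormal series of bounded length.
\begin{itemize}
\item In $\cS$, each factor has bounded exponent or is a direct product of small simple groups.
\item In $\cL$, each factor is cyclic, of bounded order, or large simple.
\end{itemize}
Both classes are closed under normal subgroups, quotients, extensions, and subdirect products of boundedly many groups. Also $\cS$ is closed under subdirect products of any number of copies of one group, since a subdirect product of non-abelian simple groups is a direct product of such groups. A cyclic group in $\cS$ is bounded, and a large simple group is not in $\cS$. This gives the following.

\begin{lemma}\label{both}
A group in $\cS$ has no large composition factor. A group in $\cS\cap\cL$ has bounded order.
\end{lemma}

\begin{lemma}\label{mackey}
Let $P_0\trianglelefteq P\leq G$ with $P/P_0$ abelian and $P=P_0T$ for a subgroup $T$. Suppose that $P$ has $d$ double cosets in $G$, each containing an element that normalizes $T$. Then each $\alpha\in\Irr(G)$ lies over at most $d$ members of $\Irr(P/P_0)$.
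\end{lemma}

\begin{proof}
If $\alpha$ lies over $\mu$ and $\mu'$, then $[\mu^G,\mu'^G]\neq0$. By Mackey's formula, $\mu'$ agrees on $T$ with $\mu^w$ for one of the $d$ representatives $w$. So $\mu$ and $w$ determine $\mu'$.
\end{proof}

\begin{lemma}\label{series}
Let $S$ be quasisimple of Lie type over a field of unbounded order $q$ and characteristic $p$. Let $P$ be a parabolic subgroup with boundedly many double cosets, and let ${\bf O}^{p'}(P)\leq P_0\leq P$ with $|P:P_0|/\log q$ unbounded. If $\xi$ is a character of $S$ and $\xi_P$ contains every member of $\Irr(P/P_0)$, then the constituents of $\xi$ meet unboundedly many $\Aut(S)$-orbits.
\end{lemma}

\begin{proof}
Apply Lemma \ref{mackey} with a Cartan subgroup $T$. Diagonal automorphisms can be chosen to normalize $P$ and centralize $T$, so they fix $\mu^S$ for each $\mu\in\Irr(P/P_0)$. Thus each orbit of the inner-diagonal automorphisms lies over boundedly many $\mu$. These automorphisms have index $O(\log q)$ in $\Aut(S)$.
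\end{proof}

We quote two results. The first is the case of \cite[Theorem 1.1(1)]{lmt} in which the linear group is primitive. It applies because the orbital graphs of a primitive group of rank $n$ have diameter less than $n$.

\begin{lemma}[Liebeck, Macpherson and Tent]\label{lmt}
Let $X$ be a finite $\FF_p$-space, and let $L\leq\GL(X)$ be irreducible and primitive with boundedly many orbits on $X$. Then $L$ normalizes a field $F\subseteq\End(X)$ such that $X=\FF_{q_0}^m\otimes_{\FF_{q_0}}Y$, where $\FF_{q_0}\subseteq F$ and $Y$ is an $F$-space of bounded dimension over $\FF_{q_0}$, and $L$ has a normal classical subgroup $\Cl_m(q_0)\otimes1$. The case $m=1$ is allowed.
\end{lemma}

\begin{lemma}[Larsen and Pink \cite{lp}]\label{lp}
Let $\Gamma$ be a finite linear group of bounded degree in characteristic $p$, with ${\bf O}_p(\Gamma)=1$. Then $\Gamma$ has normal subgroups $\Gamma_2\leq\Gamma_1$ such that $|\Gamma:\Gamma_1|$ is bounded, $\Gamma_2$ is an abelian $p'$-group, and $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$.
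\end{lemma}

The number of simple factors, their ranks, and the number of generators of $\Gamma_2$ are then bounded. In particular $\Gamma\in\cL$.

\subsection{Actions with few orbits}

Write $\pi_X$ for the permutation character on the vectors of $X$.

\begin{proposition}\label{orbits}
Let $X$ be a finite $\FF_p$-space and let $L\leq\GL(X)$ be irreducible with boundedly many orbits. Choose a decomposition $X=X_1\oplus\dots\oplus X_k$ permuted by $L$, such that the group $L_i$ induced on $X_i$ by its stabilizer is primitive. Then $k$ is less than the number of orbits, and one of the following holds.

(a) $\pi_X$ is tame and $X\rtimes L\in\cS$. Either $X$ is bounded, or $L_1$ has a normal subgroup of bounded index which is a quasisimple classical group over a bounded field, and $X_1$ is a sum of boundedly many natural modules.

(b) $\nu(\pi_X)$ is unbounded and $L\in\cL$. The group $L_1$ normalizes a field $F\subseteq\End(X_1)$ of unbounded order $q$, and has a normal subgroup $E_1$ as in one of these cases:

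\quad(b1) $\dim_FX_1$ is bounded, $E_1$ is the product of the components of $L_1$ of unbounded order, these are of Lie type in characteristic $p$, and $|L_1:Z_1E_1|\leq(\log q)^{O(1)}$ for $Z_1=L_1\cap F^\times$;

\quad(b2) $E_1=\Cl_m(q_0)$ with $m$ and $q_0$ unbounded, and $X_1$ is a sum of natural modules.

In case (b), no unbounded non-abelian composition factor of $E_1$ occurs in $L_1/E_1$.
\end{proposition}

\begin{proof}
The number of non-zero coordinates of a vector is $L$-invariant, which bounds $k$. Also $L_1$ has boundedly many orbits on $X_1$. The kernel $L_0$ of the action on the summands has bounded index, and is a subdirect product of normal subgroups of bounded index in the $L_i$. On $L_0$ we have $\pi_X=\prod\pi_{X_i}$, and $\nu(\pi_X)\geq\nu(\pi_{X_1})/k$. So we may assume that $k=1$.

Apply Lemma \ref{lmt}, and put $q=|F|$ and $\Gamma={\bf C}_L(F)$. Then $L/\Gamma$ is cyclic of order $O(\log q)$. Normal subgroups of $L$ have trivial ${\bf O}_p$.

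Suppose that $m$ is unbounded, and let $E_1=\Cl_m(q_0)$. Then ${\bf C}_\Gamma(E_1)\leq\GL(Y)$, and $\Gamma/E_1{\bf C}_\Gamma(E_1)$ embeds in $\Out(E_1)$. If $q$ is bounded, then so is $|L:E_1|$, and Witt's lemma gives (a). If $q$ is unbounded, then $L\in\cL$ by Lemma \ref{lp}, and $L/E_1$ has no composition factor of unbounded rank. Let $P$ be the stabilizer in $E_1$ of a singular point of the natural module (any point in the linear case), and let $P_0$ fix a vector on it. Then $P$ has at most three double cosets and $|P:P_0|=q_0-1$. By Lemma \ref{series}, $\nu(\pi_X)$ is unbounded. This is (b2).

Suppose now that $m$ is bounded. If $q$ is bounded, so is $X$. Assume that $q$ is unbounded, and enlarge $F$ to a maximal subfield of $\End(X)$ normalized by $L$. By Lemma \ref{lp}, $L\in\cL$. We use the standard analysis of primitive linear groups (see \cite{gmp}). An abelian normal subgroup of $L$ inside $\Gamma$ generates with $F$ a commutative algebra normalized by $L$. This algebra is a field by primitivity, so the subgroup lies in $Z_1$. Now ${\bf F}(\Gamma)$ is a $p'$-group, so by Jordan's theorem it has a characteristic abelian subgroup of bounded index. Hence $|{\bf F}(\Gamma):Z_1|$ is bounded, and $\Gamma$ induces a bounded group of automorphisms on ${\bf F}(\Gamma)$. By Lemma \ref{lp} there are boundedly many components. Those of unbounded order are of Lie type in characteristic $p$ and of bounded rank, with solvable outer automorphism groups of order $O(\log q)$. Since ${\bf F}^*(\Gamma)$ contains its centralizer in $\Gamma$, we get (b1) and the last assertion.

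It remains to estimate $\nu(\pi_X)$ in case (b1). Put $R=Z_1E_1$, let $U$ be a Sylow $p$-subgroup of $R$, and let $B={\bf N}_R(U)$. Then $R$ has at most $(\log q)^{O(1)}$ orbits on $X$. The space ${\bf C}_X(U)$ has at least $q$ vectors. By the Frattini argument, two of them that are $R$-conjugate are $B$-conjugate. So $|B:B_v|\geq q/(\log q)^{O(1)}$ for some $v\in{\bf C}_X(U)$. The restriction of $\pi_X$ to $B$ contains all characters of the abelian group $B/B_v$. The Bruhat decomposition and Lemma \ref{mackey} give at least $q/(\log q)^{O(1)}$ distinct constituents for $R$. An estimate of the same form follows for $L$.
\end{proof}

\subsection{Few orbits and symplectic vector spaces}

\begin{theorem}\label{symplectic}
Let $X$ be a finite symplectic space over $\FF_p$, and let $L\leq\Sp(X)$ be irreducible with boundedly many orbits. Assume that $\pi_X$ is not tame. Then $X$ is an orthogonal sum of boundedly many subspaces permuted by $L$. The group induced on each is an extension of $\Sp_{2m}(q)$, $G_2(q)$ or $\Sz(q)$, acting naturally, by a cyclic group. Here $q$ is unbounded, and is even in the last two cases.

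Consequently $L$ has a large composition factor, and each abelian chief factor of $L$ is centralized by a subgroup of bounded index.
\end{theorem}

\begin{proof}
We first deduce the last sentence. Let $S_i$ be the named normal subgroups on the summands, and let $L_0$ be the kernel of the action on the summands. Then $L_0/(L_0\cap\prod S_i)$ is abelian. Modulo a central subgroup of $L_0$, the group $L_0\cap\prod S_i$ is a non-trivial direct product of large simple groups. So $L_0$ centralizes all abelian chief factors.

For the main assertion, take an invariant orthogonal decomposition with as many summands as possible, and pass to one summand. We may thus assume that $L$ permutes no proper orthogonal decomposition. Let $*$ be the adjoint involution of $\End(X)$.

\begin{claim}\label{centre}
Let $R\trianglelefteq L$, and let $K$ be the center of the algebra spanned by $R$. If $K$ is unbounded, then $K$ is a field fixed pointwise by $*$, and the form is the trace of a $K$-bilinear symplectic form $h$.
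\end{claim}

\begin{proof}
The algebra $K$ is a product of fields, and is stable under $L$ and $*$. The $*$-orbits on its primitive idempotents give an orthogonal decomposition permuted by $L$. So $K$ is a field, or a product of two fields interchanged by $*$. Define $h:X\times X\to K$ by $\operatorname{Tr}(a\,h(u,v))=(au,v)$ for $a\in K$. If $*$ is non-trivial on $K$, then $h$ is non-degenerate and skew-hermitian, so $h(v,v)$ takes at least $|K|^{1/2}-1$ values. The values on one $L$-orbit are conjugate under $\Aut(K)$, which has order $O(\log^2|K|)$. This contradicts the bound on the number of orbits.
\end{proof}

\begin{claim}\label{invariants}
Let $K$ be unbounded as above, put $\overline X=X\otimes_K\overline K$, and let $J\leq{\bf C}_L(K)$ have index at most $(\log|K|)^{O(1)}$ in $L$. Then $J$ fixes no non-zero homogeneous polynomial of bounded positive degree on $\overline X$. Nor does $J$ preserve a decomposition $(\overline X,h)=(W_1,b_1)\otimes(W_2,b_2)$, where $\dim W_i\geq2$, the forms $b_i$ are symmetric or alternating, and $J$ acts on each factor by similitudes.
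\end{claim}

\begin{proof}
Such a polynomial, of degree $d$, is non-zero at some $v\in X$. It takes at least $(|K|-1)/d$ values on $Kv$, which gives too many orbits.

Given a tensor decomposition, the forms turn $v\in\overline X$ into maps $W_2\to W_1$ and $W_1\to W_2$. Let $\Theta(v)\in\End(W_2)$ be their composite. The second elementary symmetric function of the eigenvalues of $\Theta(v)$ is a $J$-invariant polynomial of degree $4$. It is non-zero on a tensor of rank $2$ in the product of two non-degenerate planes.
\end{proof}

Case (b) of Proposition \ref{orbits} holds, and we use its notation. Suppose that (b1) holds with $E_1=1$. The abelian normal subgroup $L_0\cap\prod Z_i$ is bounded by Claim \ref{centre}, because its elements satisfy $a^*=a^{-1}$. Then $|L|\leq(\log q)^{O(1)}$, which is impossible with boundedly many orbits. So $E_1\neq1$.

By the last assertion of Proposition \ref{orbits}, $L_0\cap\prod E_i$ projects onto each $E_i$. Its derived subgroup $E$ is normal in $L$, and is a central product of boundedly many unbounded quasisimple groups of Lie type. Take $R=E$ in Claim \ref{centre}. The algebra $K$ is unbounded. Indeed, in case (b1) the absolutely irreducible constituents of $E$ have bounded degree, and in case (b2) their field of definition is $\FF_{q_0}$. So $X=W\otimes_KY$, where $W$ is a self-dual absolutely irreducible $KE$-module and $E$ is trivial on $Y$. Claim \ref{invariants} with $J={\bf C}_L(K)$ gives $\dim Y=1$.

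In case (b2), $X$ is now the natural module of $E$ and carries a symplectic form. So $E$ is symplectic, or $p=2$ and $E$ is orthogonal. In the latter case ${\bf C}_L(K)$ fixes the quadratic form, contrary to Claim \ref{invariants}.

Assume (b1). Then $\dim_KX$ is bounded and ${\bf C}_L(E)\leq\{\pm1\}$, so
\begin{equation}\label{index}
|L:E|\leq(\log|K|)^{O(1)}.
\end{equation}
By Steinberg's theorems \cite{steinberg}, $\overline X$ is a tensor product of Frobenius twists of restricted modules for the components of $E$. The factors are self-dual, because $X$ is. By Claim \ref{invariants} there is only one factor. So $E$ is quasisimple and lies in a simple algebraic group ${\bf G}$ of bounded rank, acting on $\overline X$ with a restricted highest weight $\lambda$. Let ${\bf T}$ be a maximal torus containing a Cartan subgroup of $E$.

\begin{claim}\label{weights}
Zero is not a weight of $\overline X$, and $\lambda$ is a rational multiple of a root.
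\end{claim}

\begin{proof}
Suppose that zero is a weight. The weights are bounded and the field of $E$ is unbounded, so the zero weight space is the fixed space of ${\bf T}\cap E$. It therefore contains a non-zero $v\in X$. Put ${\bf T}_0={\bf T}$.

Suppose instead that zero is not a weight and $\lambda$ is not a multiple of a root. The weight spaces for $\pm\lambda$ are the fixed lines of two opposite Sylow $p$-subgroups of $E$, so they are spanned by vectors $v^\pm\in X$. Put $v=v^++v^-$ and ${\bf T}_0=(\ker\lambda)^\circ$.

In both cases ${\bf T}_0$ is a maximal torus of the stabilizer ${\bf G}_v$, and its centralizer in ${\bf G}$ is ${\bf T}$. If $g\in{\bf G}$ and $gv=av$ for a scalar $a$, then $g$ normalizes ${\bf G}_v$. After multiplying $g$ by an element of ${\bf G}_v$, we may assume that it normalizes ${\bf T}_0$, and hence ${\bf T}$. Elements of ${\bf T}$ can only give $a=\pm1$. So the number of possible $a$ is at most twice the order of the Weyl group. Thus $Kv$ meets at least $|K|/O(1)$ orbits of $E$, contrary to \eqref{index}.
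\end{proof}

Assume first that $p>2$ if the root system has two root lengths, and that $p>3$ in type $G_2$. By Premet's theorem \cite{premet}, $\overline X$ has the same weights as the module with highest weight $\lambda$ in characteristic zero. So $\lambda$ is not in the root lattice. As it is a multiple of a root, ${\bf G}$ has type $C_r$ with $r\geq1$, and $\lambda=a\omega_1$ with $a<p$ odd. Then $X$ is the $a$-th symmetric power of the natural module of $\Sp_{2r}(K)$. By \eqref{index} and the bound on orbits, $\binom{2r+a-1}{a}\leq 2r^2+r$. Hence $a=1$.

For the remaining characteristics we use the dimensions in \cite{lubeck}. In type $G_2$ with $p=3$, the possible modules have dimension $7$ or $27$, so they are not symplectic. If $p=2$, then $\lambda$ is a fundamental weight proportional to a root. Zero is then a weight, except for the $2r$-dimensional modules of $B_r$ and $C_r$ and the $6$-dimensional module of $G_2$. So $E$ is $\Sp_{2r}(K)$, $\Sz(K)$ or $G_2(K)$, acting naturally.

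In every case $E$ is its own normalizer in the $K$-linear symplectic group. Thus $L/E$ embeds in the cyclic group $\Aut(K)$.
\end{proof}

\section{Theorem A}

We first develop a way of passing from distinct constituents to multiplicities, and apply it to simple groups. Theorem A is proved in Subsection 3.2, and examples follow.

\subsection{General results}

A \emph{$G$-algebra} is a finite-dimensional $C^*$-algebra $A$ on which $G$ acts by $*$-automorphisms. It is \emph{ergodic} if $A^G=\CC$. Examples are $\End(V)$ for an irreducible projective representation $V$, and the algebra of functions on a transitive $G$-set. We write $\chi_A$ for the character of $A$, and $\nu(A)=\nu(\chi_A)$.

Write $A=\bigoplus_x\End(V_x)$. If $g$ fixes the summand $x$, it acts there as conjugation by a unitary operator $u_x$. Hence
\begin{equation}\label{trace}
\chi_A(g)=\sum_{gx=x}|\tr u_x|^2\geq0 .
\end{equation}
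The next lemma is the familiar moment comparison of Paley and Zygmund, applied to this non-negative function.

\begin{lemma}\label{positive}
Let $A$ be ergodic with $\nu(A)$ bounded. If each irreducible constituent of $A$ is tame, then $A$ is tame.
\end{lemma}

\begin{proof}
Let $\chi_A=\sum m_i\alpha_i$. By \eqref{trace}, $\|\chi_A\|_1=1$. Also $\|\chi_A\|_4\leq\sum m_i\|\alpha_i\|_4\leq C\|\chi_A\|_2$ with $C$ bounded. H\"older's inequality gives
$$\|\chi_A\|_2\leq\|\chi_A\|_1^{1/3}\|\chi_A\|_4^{2/3}\leq (C\|\chi_A\|_2)^{2/3}.$$
So $\|\chi_A\|_2\leq C^2$, and the $m_i$ are bounded.
\end{proof}

\begin{lemma}\label{restrict}
If $\alpha\in\Irr(G)$ has $\eta(\alpha)$ bounded and $H\leq G$ is tame, then $[\alpha_H,\alpha_H]$ is bounded.
\end{lemma}

\begin{proof}
Let $V$ afford $\alpha$, and let $B$ be the sum of those isotypic components of $\End(V)$ whose irreducible character is tame. By Lemma \ref{tame}, $B$ is a $*$-subalgebra. It is tame by Lemma \ref{positive}. All constituents of $1_H^G$ are tame, so $[\alpha_H,\alpha_H]=[\alpha\overline\alpha,1_H^G]=[\chi_B,1_H^G]$ is bounded.
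\end{proof}

\begin{lemma}\label{generate}
Let $\rho$ be an irreducible projective representation of $G$ on $V$, and put $\eta=\nu(\End(V))-1$. Let $C$ be a union of conjugacy classes that generates $G$, and let $\pi_C$ be the character of the conjugation action on $C$. There is a character $\xi$ with $|\xi|\leq\pi_C$ pointwise such that every constituent of $\End(V)$ occurs in $(1_G+\xi)^\eta$. Moreover $\dim V\leq(1+|C|)^\eta$.
\end{lemma}

\begin{proof}
Conjugation permutes the lines $\CC\rho(g)$ with $g\in C$. Let $\xi$ be the character of their external direct sum. Let $B_j$ be the sum of the isotypic components of $\End(V)$ whose irreducible character occurs in $(1_G+\xi)^j$. Then $\CC=B_0\subseteq B_1\subseteq\cdots$, and $B_j\rho(g)\subseteq B_{j+1}$ for $g\in C$. If $B_j=B_{j+1}$, then $B_j$ contains the algebra generated by $\rho(C)$, which is $\End(V)$. Hence $B_\eta=\End(V)$.

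Each constituent $\alpha$ of $\End(V)$ has multiplicity at most $\alpha(1)$, since $V$ occurs at most $\alpha(1)$ times in its product with $\alpha$. So $(\dim V)^2\leq\sum\alpha(1)^2\leq(1+|C|)^{2\eta}$.
\end{proof}

\begin{proposition}\label{simple}
Let $V$ be an irreducible projective representation of a non-abelian simple group $S$, with $\dim V>1$. Suppose that the constituents of $\End(V)$ lie in boundedly many $\Aut(S)$-orbits. Then $S$ is small and $\End(V)$ is tame. If $S=\Alt_m$, then $\dim V\leq m^{O(1)}$. If $S$ is classical of dimension $m$, then $\dim V\leq 2^{O(m)}$.
\end{proposition}

\begin{proof}
Suppose that $S$ is large, over a field of order $q$. Then $V$ is a module for a quasisimple group of Lie type covering $S$. Let $R$ be the center of the root subgroup of the highest root. Put $P={\bf N}(R)$ and $P_0={\bf C}(R)$, taken in the covering group. Then $P$ is parabolic and $P_0\geq{\bf O}^{p'}(P)$. The group $P/P_0$ has order at least $(q-1)/2$ and acts on $R$ by scalars, hence semiregularly on the non-principal characters of $R$.

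The number of double cosets of $P$ is bounded. This is clear in bounded rank. In a classical group, $P$ is the stabilizer of a singular subspace of dimension at most $2$ or of an incident point-hyperplane pair, and Witt's lemma applies.

Now $R$ is non-trivial on $V$. The projections onto the $R$-eigenspaces in one non-trivial $P$-orbit span the regular module of $P/P_0$ inside $\End(V)$. This contradicts Lemma \ref{series}.

So $S$ is small, $\Out(S)$ is bounded, and $\nu(\End(V))$ is bounded. We may assume that $S$ is unbounded. If $S=\Alt_m$, let $C$ be the set of $3$-cycles. If $S$ is classical, let $C$ be the image of the set of non-trivial $g$ for which $g-1$ has rank at most $2$ on the natural module. In both cases $S$ has boundedly many orbits on $C^j$ for each fixed $j$, so $\pi_C$ is tame. By Lemma \ref{generate}, the constituents of $\End(V)$ are tame and $\dim V$ is as stated. Lemma \ref{positive} completes the proof.
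\end{proof}

\subsection{Proof of Theorem A}

Let $V$ afford the quasi-primitive character $\chi$, with $\eta(\chi)\leq n$ and $n$ fixed. Put $A=\End(V)$.

For $M\trianglelefteq G$, the algebra $A^M$ is a sum of isotypic components of $A$. It is a full matrix algebra, because $\chi_M$ is homogeneous. As $M$ runs down a chief series we obtain distinct algebras
$$\CC=A_0\subset A_1\subset\dots\subset A_r=A,\qquad r\leq n.$$
There are chief factors $M_i/M_i^0$ with $A_{i-1}=A^{M_i}$ and $A_i=A^{M_i^0}$. The commutant of $A_{i-1}$ in $A_i$ is a $G$-invariant matrix algebra $D_i=\End(V_i)$, and $A_i=A_{i-1}\otimes D_i$. Thus $V=V_1\otimes\dots\otimes V_r$ projectively, and $\nu(D_i)\leq n+1$. The group $M_i$ is trivial on $D_j$ for $j<i$, and is ergodic on $D_i$. Its image $N_i\cong M_i/M_i^0$ in $G_i$ is therefore a minimal normal subgroup, irreducible on $V_i$.

\begin{claim}\label{types}
For each $i$, one of the following holds.

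(a) $D_i$ is tame, $G_i\in\cS$, and $V_i$ is as in Theorem A (i), (ii) or (iii).

(b) $N_i$ is abelian and self-centralizing in $G_i$, the group $L_i=G_i/N_i$ lies in $\cL$, and Theorem \ref{symplectic} applies to $L_i$ acting on $N_i$. So $V_i$ is as in Theorem A (iv).
\end{claim}

\begin{proof}
By Schur's lemma, commutation embeds ${\bf C}_{G_i}(N_i)$ in the group of linear characters of $N_i$.

Suppose that $N_i=S^t$ is non-abelian. Then ${\bf C}_{G_i}(N_i)=1$. On $N_i$ we have $V_i=W_1\otimes\dots\otimes W_t$, with non-trivial projective representations $W_j$ of the factors. For each $s\leq t$, some $N_i$-constituent of $D_i$ is non-trivial on exactly $s$ factors. Hence $t\leq n$. The constituents of $\End(W_j)$ lie in at most $n+1$ orbits of $\Aut(S)$, so Proposition \ref{simple} applies. In particular $|G_i:N_i|$ is bounded, and (a) follows from Lemma \ref{tame}.

Suppose that $N_i$ is abelian. Commutation makes it a symplectic space $X$ of order $(\dim V_i)^2$, and it is self-centralizing. The group $L_i\leq\Sp(X)$ is irreducible. The algebra $D_i$ is the direct sum of the lines spanned by the operators representing the elements of $X$, and these lines afford the distinct characters of $X$. So $L_i$ has at most $n+1$ orbits on $X$, and $|\chi_{D_i}|\leq\pi_X$. Now apply Proposition \ref{orbits}.
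\end{proof}

This proves the structural part of the theorem. Let $I$ be the set of indices as in (b). Put $U=\bigotimes_{i\in I}V_i$ and $U'=\bigotimes_{i\notin I}V_i$, and let $G_U$ and $G_{U'}$ be the projective images of $G$. Then $\End(U')$ is tame and $G_{U'}\in\cS$. Let $C=\bigcap_{i\in I}{\bf C}_G(N_i)$. The group $G/C$ is a subdirect product of the $L_i$ with $i\in I$, so it lies in $\cL$.

\begin{claim}\label{heisenberg}
The image of $C$ in $G_U$ is $\prod_{i\in I}N_i$, and $\End(U)$ is multiplicity-free.
\end{claim}

\begin{proof}
The image lies in this product, because each $N_i$ is self-centralizing. By Theorem \ref{symplectic}, $G$ induces a bounded group on every abelian chief factor of $G/C$. It induces the unbounded group $L_i$ on $M_i/M_i^0$. So $C$ covers this factor for each $i\in I$. Thus $C\cap M_i$ maps onto $N_i$, and is trivial on $D_j$ for $j<i$. The first assertion follows. Each character of $\prod_{i\in I} N_i$ occurs exactly once in $\End(U)$, which gives the second.
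\end{proof}

Let $Q$ be the quotient of $G$ by the product of its kernels on $\End(U)$ and $\End(U')$. It is a common quotient of $G_U$ and $G_{U'}$, so $Q\in\cS$. If $C$ had a non-trivial image in $Q$, then by Claim \ref{heisenberg} some $N_i$ with $i\in I$ would be a chief factor of $Q$. Then $L_i$ would be a quotient of $Q$. This is impossible, since $L_i$ has a large composition factor. So $Q$ is a quotient of $G/C\in\cL$, and is bounded by Lemma \ref{both}.

The image of $G$ has index $|Q|$ in $G_U\times G_{U'}$. Therefore
$$[\chi\overline\chi,\chi\overline\chi]\leq|Q|\,\|\chi_{\End(U)}\|_2^2\,\|\chi_{\End(U')}\|_2^2\leq|Q|\,(n+1)\,\|\chi_{\End(U')}\|_2^2 ,$$
which is bounded. \qed

\subsection{Examples}

The character of degree $m-1$ of $\Alt_m$ has $\eta=3$ for large $m$, and the Weil characters of $\Sp_{2m}(3)$ have $\eta=1$. These are of type (ii).

Every irreducible $L\leq\Sp_{2e}(p)$ is induced by a finite subgroup of $\GL_{p^e}(\CC)$ that contains and normalizes an irreducible group of extraspecial type. For the resulting character, $\eta$ is the number of orbits of $L$ on the non-zero vectors. Taking $L=\Sp_{2e}(3)$ gives type (iii). Taking $L=\Sp_{2m}(q)$, $G_2(q)$ or $\Sz(q)$ gives type (iv), with $\eta=1$, $1$ or $2$.

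In these last examples $(\chi\overline\chi)^2$ contains $\pi_X$, so $\nu(\chi^2\overline\chi^2)$ is unbounded by Proposition \ref{orbits}. Thus Theorem A cannot be extended to higher powers of $\chi\overline\chi$.

\section{Theorem B}

We deduce Theorem B from the following statement.

\begin{theorem}\label{ergodic}
If $A$ is an ergodic $G$-algebra and $\nu(A\otimes A)$ is bounded, then $A$ is tame.
\end{theorem}

Subsection 4.1 contains two preparatory lemmas, and Subsection 4.2 the proof. Subsection 4.3 shows that the hypotheses are sharp.

\subsection{Two lemmas}

\begin{lemma}\label{semisimple}
Let $N=S_1\times\dots\times S_t\trianglelefteq H$, where the $S_i$ are isomorphic to a non-abelian simple group $S$. Let $D\neq\CC$ be an $H$-algebra with $D^N=\CC$. Suppose that the $N$-constituents of $D\otimes D$ lie in boundedly many $\Aut(N)$-orbits. Then $S$ is small, only boundedly many $S_i$ act non-trivially on $D$, and $D$ is a tame $H$-module.
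\end{lemma}

\begin{proof}
The \emph{support} of $\varphi=\beta_1\times\dots\times\beta_t\in\Irr(N)$ is the set of $i$ with $\beta_i\neq1$. If $\varphi$ occurs in $D$, then $\varphi\overline\varphi$ occurs in $D\otimes D$. It has constituents supported on every subset of the support of $\varphi$. So the supports of the constituents of $D$ have bounded size. By Proposition \ref{simple}, $S$ is small and each such $\varphi$ is tame.

Let $W_1$ and $W_2$ be irreducible $N$-submodules of $D$ with disjoint supports. The sum of $u^*u$ over an orthonormal basis of $W_1$ is non-zero and $N$-fixed, so it is a scalar. Hence $W_1W_2\neq0$, and the irreducible module $W_1\otimes W_2$ occurs in $D$. It follows that a support $J$ of largest size meets every non-empty support. So $N_J=\prod_{i\in J}S_i$ is ergodic on $D$.

Since $|J|$ and $\Out(S)$ are bounded, $D$ has boundedly many distinct $N_J$-constituents. They are tame, so $D$ has bounded length as an $N_J$-module by Lemma \ref{positive}. It then has bounded length as an $N$-module. Therefore the product $N_1$ of the factors that act non-trivially has boundedly many terms.

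The subgroup $N_1\times{\bf C}_H(N_1)$ has bounded index in $H$. Its second factor acts on the multiplicity spaces of the $N_1$-constituents $\varphi$ of $D$, and these spaces have bounded dimension. So $|\chi_D(xy)|\leq O(1)\sum_\varphi|\varphi(x)|$ for $x\in N_1$ and $y\in{\bf C}_H(N_1)$. By Lemma \ref{tame}, $D$ is tame.
\end{proof}

\begin{lemma}\label{permutation}
A group with a faithful tame permutation character lies in $\cS$.
\end{lemma}

\begin{proof}
There are boundedly many orbits, so we may assume that the group $\Gamma$ is transitive. Take a maximal chain $K_0<\dots<K_s=\Gamma$, where $K_0$ is a point stabilizer. Its length is less than the rank. The $K_i$ are tame, so the primitive group induced by $K_{i+1}$ on the cosets of $K_i$ has a tame permutation character. The core of $K_{i+1}$, modulo the core of $K_i$, is a subdirect product of copies of a normal subgroup of this primitive group. So we may assume that $\Gamma$ is primitive.

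Let $N$ be a minimal normal subgroup. If $N$ is abelian, then $\Gamma=N\rtimes L$ with $\pi_N$ tame, and Proposition \ref{orbits}(a) holds. Otherwise apply Lemma \ref{semisimple} to the algebra of functions on the permuted set. It shows that $N$ is a product of boundedly many small simple groups, so $N{\bf C}_\Gamma(N)$ has bounded index. Finally, ${\bf C}_\Gamma(N)$ is trivial or isomorphic to $N$.
\end{proof}

\subsection{Proof of Theorem B}

\begin{proof}[Proof of Theorem \ref{ergodic}]
Suppose that $A$ is not tame. The number $\nu(A)$ is bounded, so the fixed algebras of the terms of a chief series take boundedly many values. Hence there is a chief factor $N/N_0$ with $A^N$ tame and $A^{N_0}$ not tame. Replacing $A$ by $A^{N_0}$ and $G$ by $G/N_0$, we may assume the following.

\begin{hypo}\label{hypot}
The $G$-algebra $A$ is ergodic and not tame, $\nu(A\otimes A)$ is bounded, and $B=A^N$ is tame for a minimal normal subgroup $N$ of $G$.
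\end{hypo}

The minimal central projections of $B$ form a transitive $G$-set $\Omega$. Its permutation character $\pi$ is a summand of $\chi_B$, so it is tame. Fix $e\in\Omega$, with stabilizer $H\geq N$. Since $eB$ is a full matrix algebra, $eAe=eB\otimes D$, where $D$ is the commutant of $eB$ in $eAe$. Then $D$ is an $H$-algebra with $D^N=\CC$. The conjugates of $D$ lie in different corners of $A$, so
\begin{equation}\label{induced}
(\chi_D^2)^G\ \text{ is a summand of }\ \chi_A^2 .
\end{equation}

\begin{claim}\label{corner}
$D$ is not a tame $H$-module.
\end{claim}

\begin{proof}
In \eqref{trace}, the operator $u_x$ permutes the subspaces $e'V_x$ with $e'\in\Omega$. So $\tr u_x$ is the sum of its traces on the $\pi(g)$ subspaces with $ge'=e'$. The Cauchy--Schwarz inequality gives
$$0\leq\chi_A\leq\pi\cdot(\chi_{eB}\chi_D)^G$$
pointwise. If $D$ were tame, then $A$ would be tame by Lemma \ref{tame}.
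\end{proof}

The $N$-constituents of $A\otimes A$ lie in boundedly many $G$-orbits. So $N$ is abelian, by Lemma \ref{semisimple} and Claim \ref{corner}. If $u\neq0$ lies in an $N$-eigenspace $D_\lambda$, then $u^*u$ is a non-zero scalar, so $u$ is invertible. It follows that the non-zero $D_\lambda$ are lines, and that the corresponding $\lambda$ form an $H$-submodule $X$ of $\Irr(N)$. Thus $|\chi_D|\leq\pi_X$.

\begin{claim}\label{factor}
The $H$-module $X$ has a composition factor $X'$ such that $\nu(\pi_{X'})$ is unbounded and $L=H/{\bf C}_H(X')$ lies in $\cL$.
\end{claim}

\begin{proof}
If $\alpha$ is a constituent of $A$, then $\alpha\overline\alpha$ occurs in $A\otimes A$, so $\eta(\alpha)$ is bounded. By Lemma \ref{restrict}, $A$ has boundedly many distinct $H$-constituents. So does $D$, and therefore $H$ has boundedly many orbits on $X$. Hence $X$ has boundedly many composition factors $X_j$, each with boundedly many orbits. Comparing fixed spaces gives $\pi_X\leq\prod\pi_{X_j}$ pointwise. By Claim \ref{corner}, some $\pi_{X_j}$ is not tame. Now use Proposition \ref{orbits}.
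\end{proof}

Multiplication pairs $D_\lambda$ with $D_{\overline\lambda}$ invariantly. So the submodule $\bigoplus_\lambda D_\lambda\otimes D_{\overline\lambda}$ of $D\otimes D$ affords $\pi_X$, which contains $\pi_{X'}$ as a summand. By \eqref{induced},
\begin{equation}\label{few}
\nu\big((\pi_{X'})^G\big)\ \text{ is bounded.}
\end{equation}
We show that induction cannot merge so many constituents.

Let $M$ be the core of $H$ in $G$, and let $\overline M$ be its image in $L$. The group $H/M$ acts faithfully on $\Omega$ with the tame character $\pi_H$. So $H/M\in\cS$ by Lemma \ref{permutation}. By Lemma \ref{both}, the index $d=|L:\overline M|$ is bounded.

Let $\beta,\gamma\in\Irr(L)$, regarded as characters of $H$, and suppose that $[\beta^G,\gamma^G]\neq0$. By Mackey's formula, $(\beta_M)^g$ and $\gamma_M$ share a constituent for one of $[\pi,\pi]$ fixed double coset representatives $g$. Now $\beta_M$ has at most $d$ distinct constituents, and at most $d$ members of $\Irr(L)$ lie over a given irreducible character of $M$. So for each $\beta$ there are at most $[\pi,\pi]d^2$ such $\gamma$. Therefore
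$$\nu(\pi_{X'})\leq[\pi,\pi]\,d^2\,\nu\big((\pi_{X'})^G\big).$$
This contradicts \eqref{few} and Claim \ref{factor}.
\end{proof}

\begin{proof}[Proof of Theorem B]
For (i), apply Theorem \ref{ergodic} to $\End(V)$, where $V$ affords $\chi$. For (iii), apply it to the algebra of functions on the permuted set. The number of orbits on $k$-tuples is $\|\pi\|_k^k$.

In (ii), every irreducible constituent of $\xi$ is tame by (i). Fix one of them, $\chi$. Any other constituent $\psi$ occurs in $\chi\alpha$ for some constituent $\alpha$ of $\psi\overline\chi$. Such an $\alpha$ is tame and occurs in $\xi\overline\xi$, so there are at most $n$ possibilities for it. Each $\chi\alpha$ has bounded norm. Hence $\nu(\xi)$ is bounded, and the sum $\xi_0$ of the distinct constituents of $\xi$ is tame. Finally, $\nu(\xi^k\overline\xi^k)=\nu(\xi_0^k\overline{\xi_0}^k)$, which is bounded.
\end{proof}

\subsection{Examples}

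\begin{proposition}
There are irreducible characters $\chi$ with $\nu(\chi^2\overline\chi)$ bounded and $\nu(\chi^2\overline\chi^2)$ unbounded.
\end{proposition}

\begin{proof}
Let $G=C_5\wr\PGL_2(q)$, for the action on the projective line, and let $\chi$ be the natural monomial character of degree $q+1$. The norm $[\chi^2\overline\chi,\chi^2\overline\chi]=[\chi^3,\chi^3]$ counts the orbits on pairs of triples of points that are rearrangements of each other. It is bounded, because the action is $3$-transitive.

Let $\delta_a$ be the character of the base group attached to the point $a$. For distinct points $a,b,c,d$, the character $\delta_a\delta_b\overline{\delta_c}\,\overline{\delta_d}$ occurs in the restriction of $\chi^2\overline\chi^2$. These characters fall into at least $(q-2)/4$ orbits.
\end{proof}

\begin{proposition}
There are transitive solvable groups with $\nu(\pi)=4$ and unbounded rank.
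\end{proposition}

\begin{proof}
A Borel subgroup of $\Sz(q)$ is a Frobenius group with kernel of order $q^2$ and complement of order $q-1$. By \cite{suzuki}, its non-linear irreducible characters are one character $\rho$ of degree $q-1$ and two characters $\sigma,\overline\sigma$ of degree $(q-1)\sqrt{q/2}$. The permutation character on the cosets of a complement is
$$\pi=1+\rho+\sqrt{q/2}\,(\sigma+\overline\sigma),$$
and the rank is $q+2$.
\end{proof}

The last example also shows that the multiplicity bound of Theorem A does not hold for all ergodic algebras.

\end{document}
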